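# A short proof that Sine$_\beta$ is tail trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis and Suzuki recently proved that the Sine$_\beta$ point process is tail trivial for every $\beta>0$. We give a short proof directly from the density of the circular $\beta$-ensemble. Apart from the definition of Sine$_\beta$ as a limit, it uses only the classical four functions theorem. It also gives an explicit decoupling bound between local events and arbitrary distant events.

## 1. Introduction

Fix $\beta>0$. The unfolded circular $\beta$-ensemble consists of $N$ random points in $(-N/2,N/2]$ with joint density proportional to
$$\prod_{1\le i<j\le N}\Big|\sin\frac{\pi(x_j-x_i)}{N}\Big|^\beta .$$
As $N\to\infty$, it converges in distribution, for the vague topology, to a stationary point process of intensity one. The limit is called Sine$_\beta$ (Killip–Stoiciu [KS]; see also Valkó–Virág [VV]). We write $\mu$ for its law.

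A configuration $\gamma$ is a locally finite counting measure on $\mathbb R$. For a Borel set $\Lambda\subset\mathbb R$, let $\mathcal F_\Lambda$ be the $\sigma$-field generated by the restriction of $\gamma$ to $\Lambda$. The tail $\sigma$-field is $\mathcal T=\bigcap_{R>0}\mathcal F_{[-R,R]^c}$.

**Theorem.** *For every $\beta>0$ and every $A\in\mathcal T$, we have $\mu(A)\in\{0,1\}$.*

*More precisely, there is an absolute constant $c$ with the following property. Let $k\ge1$ be an integer, $L\ge1$ and $R\ge 9k^4$. Then for all $D\in\mathcal F_{(-L,L]}$ and $A\in\mathcal F_{[-R,R]^c}$,*
$$|\mu(A\cap D)-\mu(A)\mu(D)|\le \frac{12L}{k}+c\,k^2\sqrt{\frac{1+\beta}{\log R}} .\tag{1}$$

Taking $k\approx(\log R)^{1/6}$ bounds the left side of (1) by $O_\beta\big(L(\log R)^{-1/6}\big)$. We do not claim that this rate is sharp.

### Previous results

For $\beta=2$, tail triviality follows from general theorems on determinantal processes [OO, L, BQS]. For all $\beta>0$, it is due to Assiotis and Suzuki [AS]. We know of three proofs in this generality.

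Two are in [AS]. Both first show that tail events are translation invariant. That step uses the DLR equations and number rigidity [DHLM], and the boundedness of the pair correlation function [QV, AN].

- The first proof concludes with the uniqueness theorem for stationary finite-energy DLR solutions [A] and the energy bound of [LS].
- The second concludes with translation mixing, derived from the correlation estimates of [DM] and the overcrowding estimate of [HV].

The third proof is due to Chabredier and Leblé [CL, Remark 1.5]. They deduce tail triviality from their own DLR uniqueness theorem. This rests on a stationarity theorem, a variational principle, and the uniqueness of the free energy minimizer [EHL].

### What is new

The proof below and the bound (1) are new, to our knowledge. The proof uses none of the results listed above, and it needs no ergodicity or uniqueness statement. All estimates are made at finite $N$. The one tool is the following general inequality, in which $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

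**Four functions theorem** (Ahlswede–Daykin [AD]; in this form, Karlin–Rinott [KR, Theorem 2.1]). *Consider $\mathbb R^d$ with Lebesgue measure, or $\mathbb Z^d$ with counting measure. Suppose that nonnegative integrable functions satisfy $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$. Then*
$$\int f_1\int f_2\le\int f_3\int f_4 .$$

The idea is to condition on the particles near the origin and ask how the law of the distant particles responds. Sliding the nearby particles rigidly to the left or to the right barely changes this law (Lemma 3). Every other typical position of the nearby particles lies between the left slide and the right slide. By monotonicity, it gives nearly the same law too (Lemma 2).

### Credit for the ingredients

Using two opposite deformations is the Mermin–Wagner argument of Pfister [P] and Fröhlich–Pfister [FP]. It is applied to the log-gas in [AS] and [CL]. We use it in Cauchy–Schwarz form, as in [MP], with the customary logarithmic cutoff. Log-supermodularity of ordered eigenvalue densities is known [KR, BKM]. Lemma 1 is a relative of the log-concavity of height differences for random surfaces [S]. The new step is to combine the deformation with the comparison in Lemma 2.

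## 2. Labelled configurations

Fix $N\ge2$. Let $W$ be the set of strictly increasing real sequences $x=(x_i)_{i\in\mathbb Z}$ with $x_{i+N}=x_i+N$. We identify $W$ with the open set $\{x_1<\dots<x_N<x_1+N\}\subset\mathbb R^N$. On $W$, define the infinite measure
$$m(dx)=w(x)\,dx_1\cdots dx_N,\qquad w(x)=\kappa_N\prod_{1\le i<j\le N}\sin^\beta\frac{\pi(x_j-x_i)}{N}.$$
It is invariant under the translations $x\mapsto x+a=(x_i+a)_i$. Put
$$\gamma_x=\sum_{i\in\mathbb Z}\delta_{x_i},\qquad H_t(x)=\max\{i:x_i\le t\},$$
so that $\gamma_x((s,t])=H_t(x)-H_s(x)$.

For $t\in\mathbb R$ and $h\in\mathbb Z$, the condition $H_t=h$ says that $t<x_{h+1}<\dots<x_{h+N}\le t+N$. It selects exactly one labelling of each $N$-point subset of the circle $\mathbb R/N\mathbb Z$. Relabelling preserves $w$ and Lebesgue measure. We can therefore choose the constant $\kappa_N$ so that:

> On every set $\{H_t=h\}$, the measure $m$ is a probability measure, under which $\gamma_x$ is the $N$-periodic extension of the unfolded circular $\beta$-ensemble.

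By rotation invariance, this periodic process is stationary with intensity one. We write $\mathbb P$ for the restriction of $m$ to $\{H_0=0\}$, and $\mathbb E$ for its expectation.

The set $W$ is closed under $\wedge$ and $\vee$, and
$$H_t(x\wedge y)=H_t(x)\vee H_t(y),\qquad H_t(x\vee y)=H_t(x)\wedge H_t(y).\tag{2}$$
For $x,y\in W$ and $i<j$, the numbers $(x\wedge y)_j-(x\wedge y)_i$ and $(x\vee y)_j-(x\vee y)_i$ lie between $x_j-x_i$ and $y_j-y_i$, and the two pairs have the same sum. Since $\log\sin$ is concave on $(0,\pi)$, it follows that $w(x)w(y)\le w(x\wedge y)w(x\vee y)$.

Let $E,F,E',F'\subset W$ be Borel sets of finite measure. Applying the four functions theorem to $w\mathbf 1_E,w\mathbf 1_F,w\mathbf 1_{E'},w\mathbf 1_{F'}$ gives
$$m(E)\,m(F)\le m(E')\,m(F')\quad\text{if } x\wedge y\in E' \text{ and } x\vee y\in F' \text{ for all } x\in E,\ y\in F.\tag{3}$$

This yields the two crude bounds on point counts that we need.

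**Lemma 1.** *Let $X=\gamma_x((s,t])$ and $\ell=t-s>0$. Then $\mathbb EX^2\le2\ell^2+\ell$, and $\mathbb P(X<k)\le k/\ell$ for every integer $k\ge1$.*

*Proof.* Let $i,j\ge1$ be integers. By (2), we may apply (3) with
$$E=\{H_s=0,\ X\ge i+j\},\qquad F=\{H_s=i\},$$
$$E'=\{H_s=i,\ X\ge j\},\qquad F'=\{H_s=0,\ X\ge i\}.$$
This gives
$$\mathbb P(X\ge i+j)\le\mathbb P(X\ge i)\,\mathbb P(X\ge j).$$
Recall that $\mathbb EX=\ell$. Summing over $i,j\ge1$ gives $\mathbb E[X(X-1)/2]\le\ell^2$. Taking $i=k$ and summing over $j\ge1$ gives $\ell-k\le\mathbb E(X-k)^+\le\ell\,\mathbb P(X\ge k)$. $\square$

## 3. Comparison and sliding

Fix an integer $k\ge1$, and call $(x_{1-k},\dots,x_k)$ the *core* of $x$. A *core set* is a Borel set $B\subset W$ with $0<m(B)<\infty$, such that membership in $B$ depends only on the core. For core sets, write $B\prec B'$ if the core of every $x\in B$ is coordinatewise at most the core of every $y\in B'$.

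Fix also points $t_1,\dots,t_d\in\mathbb R$, and let $V=(H_{t_1},\dots,H_{t_d})\in\mathbb Z^d$. For core sets $B$ and $B'$, define
$$p_B(v)=\frac{m(B\cap\{V=v\})}{m(B)},\qquad \rho(B,B')=\sum_{v\in\mathbb Z^d}\sqrt{p_B(v)\,p_{B'}(v)}\le1 .$$
Thus $p_B$ is the law of $V$ given $B$, and $\rho$ is the Hellinger affinity. By Cauchy–Schwarz, $\rho$ controls the total variation distance:
$$\frac12\sum_v|p_B(v)-p_{B'}(v)|\le\sqrt{1-\rho(B,B')^2}\le\sqrt{2\big(1-\rho(B,B')\big)}.\tag{4}$$

**Lemma 2 (comparison).** *If $B_-\prec B\prec B_+$ are core sets, then $\rho(B,B_+)\ge\rho(B_-,B_+)$.*

*Proof.* Write $p_-,p,p_+$ for the three laws. If $x\in B_-$ and $y\in B$, then $x\wedge y$ has the core of $x$, and $x\vee y$ has the core of $y$. So $x\wedge y\in B_-$ and $x\vee y\in B$. The same reasoning applies to the pair $B\prec B_+$. Hence (2) and (3) give, for all $u,v\in\mathbb Z^d$,
$$p_-(u)\,p(v)\le p_-(u\vee v)\,p(u\wedge v),\qquad p(v)\,p_+(u)\le p(u\vee v)\,p_+(u\wedge v).$$
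Multiply these inequalities and take square roots:
$$\sqrt{p_-p_+}\,(u)\cdot p(v)\le\sqrt{p\,p_+}\,(u\wedge v)\cdot\sqrt{p_-p}\,(u\vee v).$$
The four functions theorem on $\mathbb Z^d$ now gives
$$\rho(B_-,B_+)\le\rho(B,B_+)\,\rho(B_-,B)\le\rho(B,B_+).\qquad\square$$

**Lemma 3 (sliding).** *Let $M\ge1$ and $R\ge9M^2$, and suppose that $R\le|t_j|\le N/2$ for all $j$. Let $B\subset\{H_0=0\}$ be a core set whose cores all lie in $[-M,M]^{2k}$, and put $B_\pm=B\pm2M$. Then, with an absolute constant $c_1$,*
$$\rho(B_-,B_+)\ge1-\frac{c_1(1+\beta)M^2}{\mathbb P(B)\log R}.$$

*Proof.* **The deformation.** Let $\|t\|=\operatorname{dist}(t,N\mathbb Z)$, and set
$$\varepsilon=\frac{4M}{\log R},\qquad \psi(r)=\min\Big\{2M,\ \varepsilon\log^+\frac Rr\Big\},\qquad \varphi(t)=\psi(1+\|t\|).$$
We have $\psi(r)=2M$ for $r\le\sqrt R$, and $\psi(r)=0$ for $r\ge R$. So $\varphi=2M$ on $[-M,M]$, and $\varphi(t_j)=0$ for all $j$. Also, $\varphi$ is $N$-periodic, continuous and piecewise smooth, with $|\varphi'|\le\varepsilon/\sqrt R<1$.

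The maps $t\mapsto t\pm\varphi(t)$ are therefore increasing bijections of $\mathbb R$ that fix each $t_j$. It follows that
$$T_\pm x=(x_i\pm\varphi(x_i))_{i\in\mathbb Z}$$
defines bijections $T_\pm$ of $W$ that preserve $V$. They translate the core of each $x\in B$ by $\pm2M$, so they map $B$ into $B_\pm$. Changing variables,
$$m(B_\pm\cap\{V=v\})\ge\int_{B\cap\{V=v\}}w(T_\pm x)\prod_{i=1}^N\big(1\pm\varphi'(x_i)\big)\,dx .$$

Apply Cauchy–Schwarz to these two integrals, and use the identity $\sin(a+b)\sin(a-b)=\sin^2a-\sin^2b$. This gives
$$\sqrt{m(B_-\cap\{V=v\})\,m(B_+\cap\{V=v\})}\ge\int_{B\cap\{V=v\}}J\,dm,$$
where
$$J=\prod_{i=1}^N\big(1-\varphi'(x_i)^2\big)^{1/2}\prod_{1\le i<j\le N}\big(1-q_{ij}^2\big)^{\beta/2},\qquad q_{ij}=\frac{\sin\frac\pi N\big(\varphi(x_j)-\varphi(x_i)\big)}{\sin\frac\pi N(x_j-x_i)} .$$
Here $q_{ij}^2<1$ because both $T_+x$ and $T_-x$ lie in $W$. So all factors of $J$ lie in $(0,1]$, and
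$$0\le1-J\le(1+\beta)S,\qquad S=\sum_{i=1}^N\varphi'(x_i)^2+\sum_{1\le i<j\le N}q_{ij}^2 .$$
Sum over $v$ and divide by $m(B_\pm)=\mathbb P(B)$ to obtain
$$\rho(B_-,B_+)\ge\mathbb E[J\mid B]\ge1-\frac{(1+\beta)\,\mathbb ES}{\mathbb P(B)}.\tag{5}$$

**The cost.** It remains to show that $\mathbb ES\le c_1M^2/\log R$. Put $r_i=1+\|x_i\|$ and
$$\lambda(r,s)=\int_0^1\frac{d\theta}{\theta r+(1-\theta)s}.$$
This function decreases in each variable. It equals $(\log s-\log r)/(s-r)$ for $r\ne s$, and $1/r$ for $r=s$. We have
$$|\psi(r)-\psi(s)|\le\varepsilon|r-s|\lambda(r,s),\qquad |r_i-r_j|\le\|x_i-x_j\|,\qquad \frac{2\|t\|}{N}\le\Big|\sin\frac{\pi t}N\Big|\le\frac{\pi|t|}N .$$
Hence $|q_{ij}|\le\frac\pi2\varepsilon\lambda(r_i,r_j)$ and $|\varphi'(x_i)|\le\varepsilon\lambda(r_i,r_i)$. Since $\psi$ vanishes on $[R,\infty)$, almost surely
$$S\le\frac{\pi^2\varepsilon^2}4\sum_{1\le i\le j\le N}\lambda(r_i,r_j)^2\,\mathbf 1_{\{\min(r_i,r_j)<R\}} .$$

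Let $Y_n$ be the number of $i\in\{1,\dots,N\}$ with $n\le r_i<n+1$. It is at most the number of points of $\gamma_x$ in two unit intervals, so $\mathbb EY_n^2\le12$ by Lemma 1. By Cauchy–Schwarz, $\mathbb E[Y_nY_{n'}]\le12$ for all $n,n'$. The monotonicity and homogeneity of $\lambda$ now give
$$\mathbb ES\le3\pi^2\varepsilon^2\sum_{1\le n<R}\ \sum_{n'\ge n}\lambda(n,n')^2\le3\pi^2\varepsilon^2\sum_{1\le n<R}\Big(\frac1{n^2}+\frac1n\int_1^\infty\Big(\frac{\log s}{s-1}\Big)^2ds\Big).$$
The integral is finite. So $\mathbb ES$ is at most an absolute constant times $\varepsilon^2\log R=16M^2/\log R$. Together with (5), this proves the lemma. $\square$

## 4. Proof of the theorem

We may assume $k\ge8L$, since otherwise (1) is trivial. Suppose first that $D$ and $A$ are each determined by the counts in finitely many intervals $(s,t]$, contained in $(-L,L]$ for $D$ and in $[-R,R]^c$ for $A$.

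Let $t_1,\dots,t_d$ be the endpoints of the intervals for $A$, and take $N\ge2\max_j|t_j|$. We regard $A$ and $D$ as subsets of $W$ through the map $x\mapsto\gamma_x$. Then $A$ is determined by $V$.

Put $M=k^2$ and
$$B=\{x_0\le0<x_1,\quad -M<x_{1-k}\le-L,\quad L<x_k\le M\}.$$
Under $\mathbb P$, the event $B$ fails only if $(-L,0]$ or $(0,L]$ contains at least $k$ points, or if $(-M,0]$ or $(0,M]$ contains fewer than $k$ points. By Markov's inequality and Lemma 1,
$$1-\mathbb P(B)\le\frac{2L}k+\frac{2k}M\le\frac{4L}k\le\frac12 .\tag{6}$$
Lemma 3 therefore gives $\rho(B_-,B_+)\ge1-\eta$, where
$$B_\pm=B\pm2M,\qquad \eta=\frac{2c_1(1+\beta)k^4}{\log R}.$$

On $B$, every point in $(-L,L]$ belongs to the core. So $B\cap D$ is a core set, provided it has positive measure. Its cores lie in $[-M,M]^{2k}$, as do those of $B$. Hence
$$B_-\prec B\cap D\prec B_+\qquad\text{and}\qquad B_-\prec B\prec B_+ .$$
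By Lemma 2 and (4), both $p_{B\cap D}$ and $p_B$ are within $\sqrt{2\eta}$ of $p_{B_+}$ in total variation. Thus $|\mathbb P(A\mid B\cap D)-\mathbb P(A\mid B)|\le2\sqrt{2\eta}$. Multiplying by $\mathbb P(D\mid B)$ gives
$$\big|\mathbb P(A\cap D\mid B)-\mathbb P(A\mid B)\,\mathbb P(D\mid B)\big|\le2\sqrt{2\eta}.$$
This also holds, trivially, when $\mathbb P(B\cap D)=0$. By (6), removing the conditioning on $B$ changes each of the three probabilities by at most $4L/k$. Therefore
$$|\mathbb P(A\cap D)-\mathbb P(A)\mathbb P(D)|\le\frac{12L}k+2\sqrt{2\eta},$$
and the right side does not depend on $N$.

Now let $N\to\infty$. Being stationary, Sine$_\beta$ almost surely has no point at a given location. So the counts in finitely many bounded intervals converge jointly in law. This proves (1), with $c=4\sqrt{c_1}$, for the events considered. These events form algebras that generate $\mathcal F_{(-L,L]}$ and $\mathcal F_{[-R,R]^c}$. Approximation in $\mu$-measure extends (1) to the two $\sigma$-fields.

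Finally, let $A\in\mathcal T$. In (1), let $R\to\infty$ and then $k\to\infty$. This shows that $A$ is independent of $\mathcal F_{(-L,L]}$ for every $L$. The union of these $\sigma$-fields is an algebra that generates $\mathcal F_{\mathbb R}$. So $A$ is independent of itself, and $\mu(A)\in\{0,1\}$. $\blacksquare$
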